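\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\cK{{\cal K}}
\def\cL{{\cal L}}
\def\cH{{\cal H}}
\def\cE{{\cal E}}
\def\cF{{\cal F}}
\def\cG{{\cal G}}
\def\fc{\preceq_{fc}}
\def\nuc{{\rm nuc}}
\def\cqfd{\quad\Box}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Pro}{Proposition}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Dfn}{Definition}[section]
\numberwithin{equation}{section}

\title{\bf Functional convex order beyond convex partitioning functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Pag\`es compares the paths of two real martingale diffusions in the convex order when a convex function $\kappa$ lies between their diffusion coefficients. We replace the convexity of $\kappa$ by the bound $\kappa\kappa''\ge-\lambda$. The comparison persists provided each instantaneous variance, measured in units of $\kappa^2$, is discounted at rate $\lambda$ along its own clock. Pag\`es's theorem is the case $\lambda=0$. The bound on $\kappa\kappa''$ is necessary for this statement, and the criterion is an equivalence for the Gaussian isoperimetric profile. As a consequence, for $dX=\sqrt v\,\kappa(X)dW$ on $[0,T]$, the price of every convex path-dependent payoff is non-decreasing in $v$ as long as $\lambda vT\le1$, and the constant $1$ is optimal. In a second part we work in $\R^d$. We show that uniformly strictly ordered diffusion matrices yield the functional convex order on a short horizon, with no convexity at all. We also give a necessary and sufficient condition for the order to hold from all ordered initial laws.
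\end{abstract}

\noindent{\em 2020 AMS Classification.} Primary: 60E15, 60H10; secondary: 60J60, 91G20.

\section{Introduction}

The purpose of this paper is to find out how much convexity the coefficients of two martingale diffusions must have for their paths to be comparable in the convex order. The answer depends on whether or not the processes start from the same point.

Let $X$ and $Y$ be continuous processes on $[0,T]$ with integrable sup-norms. We write $X\fc Y$ ({\em functional convex order}) if
\[
\E\,F(X)\le\E\,F(Y)
\]
for every Lipschitz convex functional $F$ on the path space. By inf-convolution and monotone convergence, the inequality then holds for all lower semi-continuous convex $F$. This includes all convex $F$ with polynomial growth. The basic example is
\begin{equation}\label{eq:sde}
dX^{(\sigma)}_t=\sigma(t,X^{(\sigma)}_t)\,dW_t,\qquad dX^{(\theta)}_t=\theta(t,X^{(\theta)}_t)\,dB_t,\qquad X^{(\sigma)}_0=X^{(\theta)}_0=x.
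\end{equation}
In Finance, $X^{(\sigma)}\fc X^{(\theta)}$ says that every convex path-dependent option is at least as expensive in the second local volatility model as in the first.

Such comparisons originate with Hajek~\cite{HAJ}, and were developed by El Karoui, Jeanblanc and Shreve~\cite{EKJS}, Hobson~\cite{HOB}, and Bergenthum and R\"uschendorf~\cite{BR}. In dimension one, with Lipschitz coefficients, the inequality $0\le\sigma\le\theta$ is enough for convex functions of the terminal value (see~\cite{JP1,BLU} for recent proofs). It is also enough for directionally convex functionals~\cite{SS,JP1}, but not for general convex functionals. For these, the reference result is Theorem~2.1 of Pag\`es~\cite{PAG}: $X^{(\sigma)}\fc X^{(\theta)}$ holds if $0\le\sigma\le\kappa\le\theta$ for a {\em partitioning function} $\kappa$ which is convex in space. It has been extended to matrix-valued coefficients and mean-field dynamics (see {\em e.g.}~\cite{JP0,LP}), under convexity assumptions of the same kind. In higher dimension these assumptions lead to comparing a Gaussian law with a Gaussian mixture. Jourdain and Pag\`es~\cite{JP2} gave one sufficient and one necessary condition for that problem, and Gu\'eant~\cite{GUE} recently proved that they coincide for two-component mixtures.

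Jourdain and Pag\`es~\cite{JP1} also showed that convexity is unavoidable in the following sense: if an autonomous scalar equation turns all convex ordered initial laws into convex ordered paths, then $|\sigma|$ is convex. Hence a proof by propagation of convexity cannot go much further. This obstruction says nothing about~\eqref{eq:sde}, where the initial points coincide. We exploit this in two ways.

\smallskip
-- On the real line, we add to the state the variance accumulated so far. The value function is no longer convex in space, but its defect of convexity is compensated by its monotonicity in the new variable. This weaker property propagates backward in time.

\smallskip
-- In $\R^d$, we couple two Euler-type schemes so that the first is a conditional expectation of the second, and we let the time step go to zero.

\smallskip
Here is a special case of our main result, Theorem~\ref{thm:main}. If $\theta:\R\to\R_+$ is continuous with linear growth and $\theta\theta''\ge-\lambda$, then, on every horizon,
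\[
|\sigma(t,\cdot)|\le e^{-\lambda t/2}\,\theta\ \mbox{ for all }t\quad\Longrightarrow\quad X^{(\sigma)}\fc X^{(\theta)}.
\]
Conversely, this implication holds for all $x$ and $\sigma$ only if $\theta\theta''\ge-\lambda$. To our knowledge, these are the first general comparison results for all convex functionals in which no convex function needs to lie between the coefficients. We do not characterize all the pairs $(\sigma,\theta)$ which are ordered from one given point, and we do not revisit the parts of~\cite{PAG} on jumps and optimal stopping.

Section~\ref{sec:1d} contains the main theorem, its application to peacocks and the proof of its sharpness. Section~\ref{sec:multi} deals with multidimensional diffusions. The Appendix recalls why the schemes used there converge.

\medskip
\noindent{\sc Notation:} $\bullet$ $W$ and $B$ are standard Brownian motions, possibly on different filtered spaces satisfying the usual conditions. ``Linear growth'' is meant in $x$, uniformly in $t$. The constant $C$ may change from line to line.

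\noindent$\bullet$ For a process $h$ we set $A^h_t=\int_0^th_s^2\,ds$. We write $X_{t_{1:j}}=(X_{t_1},\ldots,X_{t_j})$.

\noindent$\bullet$ For a matrix $M$, $M^*$ is its transpose, $\|M\|$ its operator norm and $\|M\|_{\nuc}={\rm Tr}\big((MM^*)^{1/2}\big)$ its nuclear norm, so that $\|M\|_\nuc=\max_{\|V\|\le1}{\rm Tr}(MV)$. Symmetric matrices are ordered as quadratic forms.

\section{Functional convex order on the real line}\label{sec:1d}

\subsection{Non-convex partitioning functions}

Let $\lambda:[0,T]\to\R_+$ be continuous, and either everywhere positive or identically zero.

\begin{Dfn}\label{def:K}
$\cK(\lambda)$ is the set of continuous functions $\kappa:[0,T]\times\R\to\R_+$ with linear growth such that:

\noindent$(i)$ for every $t$, $\partial_{xx}\kappa(t,\cdot)\ge-\lambda(t)/\kappa(t,\cdot)$ in the sense of distributions on $\{\kappa(t,\cdot)>0\}$;

\noindent$(ii)$ if $\lambda\not\equiv0$, then $t\mapsto\kappa(t,x)$ is non-decreasing for every $x$.
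\end{Dfn}

\begin{Thm}\label{thm:main}
Let $\kappa\in\cK(\lambda)$ and $x\in\R$. Let $X$ and $Y$ be square integrable martingales satisfying
\begin{equation}\label{eq:XY}
X_t=x+\int_0^th_s\,\kappa(s,X_s)\,dW_s,\qquad Y_t=x+\int_0^tk_s\,\kappa(s,Y_s)\,dB_s,\qquad t\in[0,T],
\end{equation}
where $h$ and $k$ are progressively measurable, $k\ge0$, and $A^h_T$, $A^k_T$ are a.s.\ finite.

\smallskip
\noindent$(a)$ {\em Discounted partitioning}: If there is a continuous function $\gamma:[0,T]\to(0,+\infty)$ such that
\begin{equation}\label{eq:part}
h_t^2\,e^{-\lambda(t)A^h_t}\;\le\;\gamma(t)\;\le\;k_t^2\,e^{-\lambda(t)A^k_t}\qquad dt\otimes d\P\mbox{-a.e.},
\end{equation}
then $X\fc Y$.

\smallskip
\noindent$(b)$ If $\lambda\equiv0$, claim $(a)$ remains valid when a progressively measurable process $r_s\ge0$ is added to the integrand of $Y$.
\end{Thm}

\noindent{\bf Remarks.} $\bullet$ Theorem~2.1 of~\cite{PAG} is the case $\lambda\equiv0$, $\gamma=k=1$, $h_t=(\sigma/\kappa)(t,X_t)$ (with $0/0=0$) and $r_t=(\theta-\kappa)(t,Y_t)$. Its domination claim corresponds to $\kappa=\theta$. Here neither a Markov property nor a uniqueness assumption is needed.

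\noindent$\bullet$ Condition $(ii)$ holds for autonomous $\kappa$, and is largely a normalization otherwise. If $\kappa$ satisfies $(i)$ and $e^{\mu t}\kappa(t,x)$ is non-decreasing in $t$, then $e^{\mu t}\kappa\in\cK(e^{2\mu t}\lambda)$, and the factor $e^{-\mu t}$ can be put into $h$ and $k$. Every $\kappa\in{\cal C}^{1,2}_b$ bounded away from $0$ is covered in this way.

\noindent$\bullet$ Condition $(i)$ is a lower bound on the Bakry--\'Emery curvature of $\frac12\kappa^2\partial_{xx}$. The inequality $\kappa\kappa''\ge-\lambda$ and its extremal function are familiar from Gaussian isoperimetry~\cite{BOB,BL}.

\medskip
The proof rests on a regularization lemma and on a propagation result. We call $\kappa$ {\em regular} if it is ${\cal C}^\infty$, bounded away from $0$, and if there is $N$ such that it is affine in $x$ and independent of $t$ on each of $\{x\ge N\}$ and $\{x\le-N\}$.

\begin{Lem}\label{lem:reg}
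Every $\kappa\in\cK(\lambda)$ is a locally uniform limit of regular functions $\kappa_n\in\cK(\lambda)$ such that $\sup_n\kappa_n(t,x)\le C(1+|x|)$. Moreover, for every $N$ there is $C_N$ such that
\begin{equation}\label{eq:holder}
|\kappa(t,x)-\kappa(t,y)|^2\le C_N|x-y|,\qquad t\in[0,T],\ x,y\in[-N,N].
\end{equation}
\end{Lem}

\noindent{\bf Proof.} Let $\kappa\le C_0(1+|x|)$. Set $g_n(x)=\frac1n+2C_0(|x|-n)_+$ and $\bar\kappa_n=\kappa\vee g_n$. Then $\bar\kappa_n=g_n$ for $|x|\ge2n+1$, and $\bar\kappa_n$ satisfies $(ii)$.

To check $(i)$, fix $t$. On an interval where $\kappa>0$, let $q''=\lambda/\kappa$. The function $\bar\kappa_n+q=(\kappa+q)\vee(g_n+q)$ is convex there. So $\partial_{xx}\bar\kappa_n$ is a measure bounded below by $-(\lambda/\kappa)\,dx$ on $\{\kappa>0\}$, a set which contains $\{\kappa\ge g_n\}$. It is non-negative on the open set $\{\kappa<g_n\}$. Hence $\partial_{xx}\bar\kappa_n\ge-\lambda/\bar\kappa_n$ on $\R$.

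Extend $\bar\kappa_n$ and $\lambda$ continuously to $t\in\R$, as constants in $t$ outside $[0,T]$. The function $\log\bar\kappa_n$ is uniformly continuous, and so is $\log\lambda$ if $\lambda\not\equiv0$. For a mollifier $\varrho\ge0$ on $\R^2$ with small enough support, $\tilde\kappa_n=\varrho*\bar\kappa_n$ therefore satisfies $|\tilde\kappa_n-\bar\kappa_n|\le\frac1n$ and
\[
\tilde\kappa_n\,\partial_{xx}\tilde\kappa_n\ge-\tilde\kappa_n\,\big(\varrho*(\lambda/\bar\kappa_n)\big)\ge-\big(1+\tfrac1n\big)^2\lambda .
\]
The functions $\kappa_n=\tilde\kappa_n/(1+\frac1n)$ have the required properties.

Finally $\partial_{xx}(\kappa_n^2)\ge-2\lambda$, so $x\mapsto\kappa^2(t,x)+\lambda(t)x^2$ is convex. Being locally bounded, it is locally Lipschitz, uniformly in $t$. Since $|a-b|^2\le|a^2-b^2|$ for $a,b\ge0$, we get~\eqref{eq:holder}.$\cqfd$

\medskip
We now set up a backward induction. Let $\kappa\in\cK(\lambda)$ be regular, let $0=t_0<\cdots<t_m=S<T$, and let $\Phi:\R^m\to\R$ be convex and ${\cal C}^\infty$, with bounded derivatives of all positive orders. Fix $R>0$ and $\chi\in{\cal C}_c^\infty(\R)$ with $\chi(\ell)=\ell$ for $|\ell|\le R+1$, and set
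\[
c(t,\ell)=\gamma(t)\,e^{\lambda(t)\chi(\ell)} .
\]
Let $(Z_s,L_s)=(Z_s^{t,x,\ell},L_s^{t,\ell})$, $s\in[t,S]$, solve
\[
dZ_s=\sqrt{c(s,L_s)}\;\kappa(s,Z_s)\,dW_s,\qquad dL_s=c(s,L_s)\,ds,\qquad(Z_t,L_t)=(x,\ell).
\]
Up to the truncation, this is the dynamics that achieves equality in~\eqref{eq:part}. We call $(t,\ell)$ {\em admissible} if $|L_s^{t,\ell}|\le R$ for all $s\in[t,S]$. Set $U^m(t_m,z,x,\ell)=\Phi(z)$ and, for $j=m-1,\ldots,0$,
\[
U^j(t,z,x,\ell)=\E\,U^{j+1}\big(t_{j+1},(z,Z_{t_{j+1}}),Z_{t_{j+1}},L_{t_{j+1}}\big),\qquad t\in[t_j,t_{j+1}],\ z\in\R^j.
\]
Since $\Phi$ is Lipschitz and $c$ is bounded, $|U^j|\le C(1+|z|+|x|)$.

The function $L$ is deterministic, with bounded derivatives in $\ell$, so $\ell$ is a smooth parameter in the equation for $Z$. The standard results on the dependence of solutions on parameters (\cite{KRY}, Chapter~2, Sections~8--9) give the following. All derivatives of $U^j$ in $(z,x,\ell)$ exist and are jointly continuous. They are ${\cal C}^1$ in $t$ and have polynomial growth in $(z,x)$, uniformly in $(t,\ell)$. Moreover
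\begin{equation}\label{eq:kolm}
\cL U^j=0,\qquad\mbox{where}\quad\cL=\partial_t+c\,\big(\partial_\ell+\tfrac12\kappa^2\partial_{xx}\big).
\end{equation}

\begin{Pro}[Propagation of compensated convexity]\label{pro:prop}
Let $t\in[t_j,t_{j+1}]$ and let $(t,\ell)$ be admissible. Then, at every point $(t,z,x,\ell)$, we have $\partial_\ell U^j\ge0$ and
\[
\cH^j(\zeta,\xi):=D^2_{(z,x)}U^j\big[(\zeta,\xi),(\zeta,\xi)\big]+\frac{2\,\partial_\ell U^j}{\kappa^2}\,\xi^2\ \ge\ 0\qquad\mbox{for all }(\zeta,\xi)\in\R^j\times\R.
\]
In particular $Q^j:=\partial_\ell U^j+\frac12\kappa^2\partial_{xx}U^j\ge0$.
\end{Pro}

\noindent{\bf Proof.} Both inequalities hold for $U^m$ at time $t_m$, since $\Phi$ is convex. Suppose that they hold for $U^{j+1}$ at time $t_{j+1}$. As $U^j(t_{j+1},z,x,\ell)=U^{j+1}(t_{j+1},(z,x),x,\ell)$, at that time
\[
\partial_\ell U^j=\partial_\ell U^{j+1}\qquad\mbox{and}\qquad\cH^j(\zeta,\xi)=\cH^{j+1}\big((\zeta,\xi),\xi\big).
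\]
So they hold for $U^j$ at time $t_{j+1}$.

Now fix $(t,z,x,\ell)$ as in the statement and drop the index $j$. Set $p=\partial_\ell U$ and $\beta=\partial_t\log\kappa^2$. A subscript $s\in[t,t_{j+1}]$ on a function means evaluation at $(s,z,Z_s,L_s)$. Note that $(s,L_s)$ is admissible. The functions $c$, $\beta$, $\partial_x\kappa$ and $\kappa\,\partial_{xx}\kappa$ are bounded. Together with the polynomial growth of the derivatives of $U$, this makes all the local martingales below true martingales.

\smallskip
\noindent{\sc Step~1} (Signs of $p$ and $Q$). Equation~\eqref{eq:kolm} reads $\partial_tU+cQ=0$, and $\partial_\ell c=\lambda c$ for $|\ell|\le R$. Applying to it the operators $\partial_\ell$ and $\partial_\ell+\frac12\kappa^2\partial_{xx}$ gives, for $|\ell|\le R$,
\begin{equation}\label{eq:system}
\cL p+\lambda c\,Q=0,\qquad\cL Q+\beta\,p+(\lambda c-\beta)\,Q=0 .
\end{equation}
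Thus $w=(p,Q)^*$ satisfies $\cL w+Gw=0$, with
\[
G=\begin{pmatrix}0&\lambda c\\ \beta&\lambda c-\beta\end{pmatrix}.
\]
If $\lambda\not\equiv0$, then $\beta\ge0$ by $(ii)$. If $\lambda\equiv0$, then $U$ does not depend on $\ell$, so $p\equiv0$ and we may replace the lower left entry of $G$ by $0$. In both cases $G$ is bounded with non-negative off-diagonal entries. Hence the solution of $d\Pi_s=\Pi_sG_s\,ds$, $\Pi_t=I_2$, is bounded with non-negative entries. By It\^o's formula $\Pi_sw_s$ is a martingale, so $w_t=\E(\Pi_{t_{j+1}}w_{t_{j+1}})$ has non-negative entries. We conclude that $p$, $Q$ and $\beta p$ are non-negative at all admissible points.

\smallskip
\noindent{\sc Step~2} (Sign of $\cH$). Let $J$ be the tangent process, defined by $dJ_s=\sqrt{c_s}\,(\partial_x\kappa)_s\,J_s\,dW_s$, $J_t=1$. By It\^o's formula,
\[
\frac{d\kappa_s}{\kappa_s}=\sqrt{c_s}\,(\partial_x\kappa)_s\,dW_s+\tfrac12\big(\beta+c\,\kappa\,\partial_{xx}\kappa\big)_s\,ds .
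\]
The Brownian terms cancel in the ratio $J_s/\kappa_s$, and
\[
\frac{J_s^2}{\kappa_s^2}=\frac1{\kappa^2(t,x)}\exp\Big(-\int_t^s\big(\beta+c\,\kappa\,\partial_{xx}\kappa\big)_u\,du\Big).
\]
By~\eqref{eq:system}, the drift of $Q_sJ_s^2/\kappa_s^2$ is therefore
\[
-\frac{J_s^2}{\kappa_s^2}\,\Big(c\,\big(\lambda+\kappa\,\partial_{xx}\kappa\big)\,Q+\beta\,p\Big)_s ,
\]
which is non-positive by $(i)$ and Step~1. Now write
\[
\cH_s(\zeta,\xi J_s)=(D^2_zU)_s[\zeta,\zeta]+2\xi\,J_s\,\zeta\cdot(\partial_x\nabla_zU)_s+2\xi^2\,Q_s\frac{J_s^2}{\kappa_s^2}.
\]
The first term is a martingale because $\cL D_z^2U=0$. So is the second, because $f=\partial_x\nabla_zU$ satisfies $\cL f+c\,\kappa\,\partial_x\kappa\,\partial_xf=0$. The sum is thus a supermartingale, and it is non-negative at $s=t_{j+1}$. Hence it is non-negative at $s=t$.$\cqfd$

\bigskip
\noindent{\bf Proof of Theorem~\ref{thm:main}.} We prove both claims together, with $r=0$ if $\lambda\not\equiv0$.

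\smallskip
\noindent{\sc Step~1} (Reduction). Let $F$ be Lipschitz and convex, and let $t_j=\frac{jT}{m+1}$. Interpolate $X$ affinely between the dates $t_0,\ldots,t_m$ and keep it constant after $S=t_m$. By dominated convergence, the interpolated process converges to $X$ in $L^1$ for the sup-norm as $m\to\infty$. The same holds for $Y$. So it suffices to prove
\begin{equation}\label{eq:goal}
\E\,\Phi(X_{t_{1:m}})\le\E\,\Phi(Y_{t_{1:m}})
\end{equation}
for Lipschitz convex $\Phi$. By mollification, we may assume that $\Phi$ is smooth with bounded derivatives.

\smallskip
\noindent{\sc Step~2} (The clocks are admissible). We first find a constant $R$ such that $A^k_S\le R$. If $\lambda\equiv0$, we add $(k_t-\sqrt{\gamma(t)})\,\kappa(t,Y_t)\ge0$ to $r_t$ and assume that $k=\sqrt\gamma$, so the bound is clear. Otherwise $\lambda_0=\min\lambda>0$, and~\eqref{eq:part} gives $\frac d{dt}e^{-\lambda_0A_t^k}\le-\lambda_0\gamma(t)$. Integrating over $[S,T]$ yields $e^{-\lambda_0A^k_S}\ge\lambda_0\int_S^T\gamma(t)\,dt>0$, which provides $R$.

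Define $c$ with this $R$. On $[0,S]$, $A^k$ is a supersolution of $\dot\ell=c(s,\ell)$. By comparison for scalar differential equations,
\[
0\le L_s^{t,A^k_t}\le A^k_s\le R,\qquad0\le t\le s\le S.
\]
In particular $L^{0,0}\le R$, so $L^{0,0}$ solves $\dot\ell=\gamma e^{\lambda\ell}$. Since $A^h$ is a subsolution of the latter equation, $A^h\le L^{0,0}$, and then $0\le L^{t,A_t^h}_s\le L^{0,0}_s\le R$. Thus, a.s., $(t,A^h_t)$ and $(t,A_t^k)$ are admissible for all $t\le S$.

\smallskip
\noindent{\sc Step~3} (Regular coefficients). Let $\kappa_n$ be given by Lemma~\ref{lem:reg}. Keeping the same processes $h$, $k$ and $r$, solve on $[0,S]$ the Lipschitz equations
\[
dX^n_t=h_t\,\kappa_n(t,X^n_t)\,dW_t,\qquad dY^n_t=\big(k_t\,\kappa_n(t,Y^n_t)+r_t\big)\,dB_t,\qquad X_0^n=Y_0^n=x.
\]
For $C$ large and independent of $n$, the drift of $e^{-CA^k_t}(1+|Y^n_t|^2)$ is at most $2r_t^2$. Moreover $\E\int_0^Tr_t^2dt<+\infty$, because $Y$ is square integrable. As $A^k_S\le R$, localization and Doob's inequality give $\sup_n\E\sup_{t\le S}|Y_t^n|^2<+\infty$. The same holds for $X^n$.

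Let $U^j$ be built from $\kappa_n$. The process equal to $U^j(t,X^n_{t_{1:j}},X^n_t,A^h_t)$ on $[t_j,t_{j+1}]$ is continuous and dominated by an integrable variable. By~\eqref{eq:kolm}, its drift is
\[
\big(h_t^2-c(t,A^h_t)\big)\,Q^j,
\]
which is non-positive by~\eqref{eq:part}, Step~2 and Proposition~\ref{pro:prop}. The corresponding process for $Y^n$ has drift
\[
\big(k_t^2-c(t,A^k_t)\big)\,Q^j+\tfrac12\,r_t\,(2k_t\kappa_n+r_t)\,\partial_{xx}U^j .
\]
The first term is non-negative for the same reasons. The second is present only if $\lambda\equiv0$, in which case $\partial_{xx}U^j=2Q^j/\kappa_n^2\ge0$. Consequently
\[
\E\,\Phi(X^n_{t_{1:m}})\le U^0(0,x,0)\le\E\,\Phi(Y^n_{t_{1:m}}).
\]

\noindent{\sc Step~4} (Convergence). Let $\varepsilon>0$. Take a Yamada--Watanabe function $\phi\in{\cal C}^2(\R)$, with $\phi''$ bounded, $|u|-\varepsilon\le\phi(u)\le|u|$ and $0\le\phi''(u)\le\varepsilon/|u|$ (see the proof of Proposition~5.2.13 in~\cite{KS}). Let $\tau$ be the exit time of $(Y,Y^n)$ from $(-N,N)^2$. The term $r$ cancels in $Y^n-Y$. It\^o's formula and~\eqref{eq:holder} give, for $t\le S$,
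\[
\E\,|Y^n_{t\wedge\tau}-Y_{t\wedge\tau}|\le\varepsilon+R\Big(C_N\,\varepsilon+\|\phi''\|_{\sup}\sup_{[0,T]\times[-N,N]}|\kappa_n-\kappa|^2\Big).
\]
Also $\P(\tau\le S)\le C/N^2$, uniformly in $n$. Let $n\to\infty$, then $\varepsilon\to0$, then $N\to\infty$. We get $Y^n_t\to Y_t$ in probability, hence in $L^1$ by the moment bound. Likewise $X^n_t\to X_t$ in $L^1$, and~\eqref{eq:goal} follows.$\cqfd$

\medskip
\noindent{\bf Remark.} The backward induction over the observation dates is modelled on~\cite{SS,PAG}, and Step~3 is the tracking error argument of~\cite{EKJS}. For $\lambda\equiv0$, the second equation in~\eqref{eq:system} expresses the classical commutation of $\kappa^2\partial_{xx}$ with the semigroup, whose time-dependent form appears in~\cite{BLU}. The new ingredients are the variable $\ell$ and the form $\cH$.

\begin{Cor}\label{cor:diff}
Let $\lambda\ge0$ be a constant. Let $X^{(\sigma)}$ and $X^{(\theta)}$ be any weak solutions of~\eqref{eq:sde}, with Borel coefficients $\sigma$ and $\theta\ge0$. Then $X^{(\sigma)}\fc X^{(\theta)}$ in each of the following cases.

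\smallskip
\noindent$(a)$ {\em Domination}: $\theta\in\cK(\lambda)$ and $|\sigma(t,\cdot)|\le e^{-\lambda t/2}\,\theta(t,\cdot)$ for every $t\in[0,T]$.

\smallskip
\noindent$(b)$ {\em Partitioning}: There are $\kappa\in\cK(\lambda)$ and constants $0\le a_0\le a_1\le b_0\le b_1$, $a_1>0$, such that
\[
a_0\kappa^2\le\sigma^2\le a_1\kappa^2,\qquad b_0\kappa^2\le\theta^2\le b_1\kappa^2,\qquad\lambda\,(b_1-a_0)\,T\le\log(b_0/a_1).
\]
\end{Cor}

\noindent{\bf Proof.} The solutions are square integrable by linear growth. For $(a)$, take $\kappa=\theta$, $k=1$, $h=\sigma/\theta$ (with $0/0=0$) and $\gamma(t)=e^{-\lambda t}$. For $(b)$, take $h=\sigma/\kappa$ and $k=\theta/\kappa$ along the respective paths, with the values $\sqrt{a_1}$ and $\sqrt{b_0}$ where $\kappa$ vanishes. Then~\eqref{eq:part} holds with $\gamma(t)=a_1e^{-\lambda a_0t}\le b_0e^{-\lambda b_1t}$.$\cqfd$

\subsection{Applications to functional peacocks}

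The simplest sensitivity question is whether prices go up when the whole volatility function is multiplied by a constant larger than $1$.

\begin{Pro}\label{pro:peacock}
Let $\lambda>0$ be a constant, let $\kappa\in\cK(\lambda)$, and let $dX^v_t=\sqrt v\,\kappa(t,X_t^v)\,dW_t$, $X_0^v=x$. Then
\[
0\le v<v'\le\frac1{\lambda T}\quad\Longrightarrow\quad X^v\fc X^{v'}.
\]
\end{Pro}

\noindent{\bf Proof.} For $t\le T$, the function $v\mapsto ve^{-\lambda vt}$ is non-decreasing on $[0,\frac1{\lambda T}]$. Apply Theorem~\ref{thm:main} with $\gamma(t)=v'e^{-\lambda v't}$.$\cqfd$

\medskip
\noindent{\sc Examples.} $\bullet$ Consider a local volatility model, $\kappa(x)=x\,\varsigma(\log x)\mathbf 1_{\{x>0\}}$ with $0<\varsigma\in{\cal C}_b^2(\R)$. On $(0,+\infty)$ we have $\kappa\kappa''=\big(\varsigma(\varsigma'+\varsigma'')\big)(\log x)$, which is bounded. So the proposition applies whatever the shape of $\varsigma$.

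\noindent$\bullet$ For $\kappa(x)=2+\sin x$ one has $\lambda=3$. A convex function between $\sqrt v\,\kappa$ and $\sqrt{v'}\kappa$ is bounded, hence constant, and exists only if $v'\ge9v$. The proposition allows $v'/v$ to be arbitrarily close to $1$.

\noindent$\bullet$ For $\kappa(x)=(x(1-x))_+$ one has $\lambda=\frac12$. Here $X^v$ is the posterior probability in the test between two drifts of a Brownian motion, with signal-to-noise ratio $\sqrt v$. No convex partitioning function exists for any $0<v<v'$, yet the paths are ordered for $v'\le2/T$.

\subsection{Sharpness and counter-examples}

Let ${\cal N}$ be the standard normal distribution function. The Gaussian isoperimetric profile is ${\cal I}={\cal N}'\circ{\cal N}^{-1}$ on $(0,1)$, extended by $0$ outside. It satisfies ${\cal I}\,{\cal I}''=-1$ on $(0,1)$.

\begin{Pro}\label{pro:sharp}
Let $\lambda>0$ be a constant.

\smallskip
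\noindent$(a)$ Let $\kappa:\R\to\R_+$ be continuous with linear growth. Assume that the solutions of~\eqref{eq:XY} satisfy $X\fc Y$ for every $x$, for $k\equiv1$ and for every deterministic $h$ with $h_t^2\le e^{-\lambda t}$. Then $\kappa\in\cK(\lambda)$.

\smallskip
\noindent$(b)$ Let $\kappa=\sqrt\lambda\,{\cal I}$ and $x\in(0,1)$. Let $h$ and $k>0$ be continuous and deterministic. Then $X\fc Y$ if and only if $h_t^2e^{-\lambda A_t^h}\le k_t^2e^{-\lambda A_t^k}$ for all $t\in[0,T]$. In particular, the bound $\frac1{\lambda T}$ in Proposition~\ref{pro:peacock} cannot be increased.
\end{Pro}

\noindent{\bf Proof.} As in~\cite{JP1}, we test the order on $F(\alpha)=\varepsilon^{-1/2}|\alpha(t+\varepsilon)-\alpha(t)|$. Let $h$ be deterministic, bounded and right continuous. Then $X_{t+\varepsilon}-X_t-h_t\kappa(X_t)(W_{t+\varepsilon}-W_t)$ is $o(\sqrt\varepsilon)$ in $L^2$, and likewise for $Y$. Letting $\varepsilon\to0$, we see that $X\fc Y$ implies
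\begin{equation}\label{eq:nec}
|h_t|\;\E\,\kappa(X_t)\le k_t\;\E\,\kappa(Y_t),\qquad t<T.
\end{equation}

\noindent$(a)$ With $h_s=e^{-\lambda s/2}\mathbf 1_{\{s\ge t\}}$, this reads $\E\,\kappa(Y_t)\ge e^{-\lambda t/2}\kappa(x)$. Suppose that $(i)$ fails. Then, on some interval where $\kappa>0$, the function $\kappa+q$ with $q''=\lambda/\kappa$ rises strictly above one of its chords. After subtracting this chord and adding $\eta y^2$ with $\eta>0$ small, it has a local maximum at some point $x$. By a Taylor expansion of $q$ and the linear growth of $\kappa$, there are constants $a$ and $C$ such that
\[
\kappa(y)\le\kappa(x)+a(y-x)-\tfrac12\Big(\frac\lambda{\kappa(x)}+\eta\Big)(y-x)^2+C(y-x)^4,\qquad y\in\R.
\]
Start $Y$ from this $x$. Since $\E(Y_t-x)^2=\kappa^2(x)t+o(t)$ and $\E(Y_t-x)^4=O(t^2)$, we obtain
\[
\E\,\kappa(Y_t)\le\kappa(x)\big(1-\tfrac{\lambda t}2\big)-\tfrac\eta2\,\kappa^2(x)\,t+o(t),
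\]
a contradiction for small $t$.

\smallskip
\noindent$(b)$ Sufficiency is Theorem~\ref{thm:main}. By~\eqref{eq:holder} and the Yamada--Watanabe theorem, pathwise uniqueness holds. Therefore $X={\cal N}(V)$, where $dV_t=\sqrt\lambda\,h_t\,dW_t+\frac\lambda2h_t^2V_t\,dt$ and $V_0={\cal N}^{-1}(x)$. In particular $X$ stays in $(0,1)$, where $\kappa\kappa''=-\lambda$. So $e^{\lambda A_t^h/2}\kappa(X_t)$ is a bounded local martingale and $\E\,\kappa(X_t)=\kappa(x)e^{-\lambda A^h_t/2}$. The same holds for $Y$, and~\eqref{eq:nec} becomes the stated inequality, which extends to $t=T$ by continuity. The last assertion holds because $v\mapsto ve^{-\lambda vT}$ is decreasing beyond $\frac1{\lambda T}$.$\cqfd$

\section{Functional convex order for multidimensional diffusions}\label{sec:multi}

In this section $\sigma,\theta:[0,T]\times\R^d\to\R^{d\times d}$ are continuous with linear growth, and $W$, $B$ are $d$-dimensional. We assume that both equations in~\eqref{eq:sde} have a unique weak solution from every initial time and point. We denote by $X^{s,\mu}$ and $Y^{s,\nu}$ the solutions with coefficients $\sigma$ and $\theta$ whose laws at the initial time $s$ are $\mu$ and $\nu$.

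\subsection{Common starting point}

\begin{Thm}\label{thm:short}
Assume that $\theta\theta^*$ is bounded and uniformly continuous, and let $\varepsilon>0$. There is $T_0\in(0,T]$, depending only on $\theta$ and $\varepsilon$, with the following property. If
\[
\sigma\sigma^*+\varepsilon I_d\le\theta\theta^*\quad\mbox{on }[0,T]\times\R^d,
\]
then $X^{0,\delta_x}\fc Y^{0,\delta_x}$ on $[0,T_0]$, for every $x\in\R^d$.
\end{Thm}

The first ingredient is a coupling of two schemes. Fix $[s,s']\subset[0,T]$ and a finitely supported law $\nu$ with mean $x$. For $n\ge1$, set $\Delta=(s'-s)/n$ and $s_i=s+i\Delta$. On a finite probability space, take independent variables $\bar Y_0\sim\nu$ and $\xi_i$, $\eta_i$, $1\le i\le n$, the latter being uniform on $\{-1,1\}^d$. Let $\cF_i$ be generated by $(\bar Y_0,\xi_{1:i},\eta_{1:i})$, and $\cG_i$ by $\xi_{1:i}$. Set $\bar X_0=x$ and
\begin{align*}
\bar X_{i+1}&=\bar X_i+\sqrt\Delta\;\sigma(s_i,\bar X_i)\,\xi_{i+1},\\
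\bar Y_{i+1}&=\bar Y_i+\sqrt\Delta\,\Big(H_i\,\xi_{i+1}+\big(\theta\theta^*(s_i,\bar Y_i)-H_iH_i^*\big)^{1/2}\eta_{i+1}\Big).
\end{align*}
Here the $\cF_i$-measurable matrices $H_i$ are to be chosen so that
\begin{equation}\label{eq:H}
H_iH_i^*\le\theta\theta^*(s_i,\bar Y_i)\qquad\mbox{and}\qquad\E(H_i\,|\,\cG_i)=\sigma(s_i,\bar X_i).
\end{equation}

\begin{Lem}\label{lem:coupling}
$(a)$ If $H_0,\ldots,H_{i-1}$ satisfy~\eqref{eq:H}, then $\E(\bar Y_i\,|\,\cG_n)=\E(\bar Y_i\,|\,\cG_i)=\bar X_i$.

\noindent$(b)$ If, for all large $n$, one can choose $H_0,\ldots,H_{n-1}$ satisfying~\eqref{eq:H}, then $X^{s,\delta_x}\fc Y^{s,\nu}$ on $[s,s']$.
\end{Lem}

\noindent{\bf Proof.} $(a)$ The vector $\xi_{i+1:n}$ is independent of $\cF_i$. So, for an $\cF_i$-measurable variable, conditioning on $\cG_n$ or on $\cG_i$ gives the same result. The term in $\eta_{i+1}$ has zero mean given $\cF_i\vee\cG_n$. Hence $\E(\bar Y_{i+1}-\bar Y_i\,|\,\cG_n)=\sqrt\Delta\,\E(H_i\,|\,\cG_i)\,\xi_{i+1}=\bar X_{i+1}-\bar X_i$, and the claim follows by induction.

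\noindent$(b)$ Let $\widetilde X^n$ and $\widetilde Y^n$ be the piecewise affine interpolations. By $(a)$ and Jensen's inequality, $\E\,F(\widetilde X^n)\le\E\,F(\widetilde Y^n)$ for every Lipschitz convex $F$. Proposition~\ref{pro:app} applies to both schemes and allows us to let $n\to\infty$.$\cqfd$

\medskip
To achieve~\eqref{eq:H} we keep the conditional law of $\bar Y_i$ concentrated, uniformly over all values of $\xi_{1:i}$. We borrow for this the idea behind the couplings of Kendall~\cite{KEN} and Cranston~\cite{CRA}, in its parallel form: the common noise is rotated so that, to first order, it does not change the Riemannian distance between two points.

Let $g$ be a smooth map from $\R^d$ to the symmetric positive definite matrices. Assume that $g$, $g^{-1}$ and the first two derivatives of $g$ are bounded. Set $\Lambda(y,w)=|g(y)^{-1}w|^2$ and
\[
\cE(z,y)=\inf\Big\{\int_0^1\Lambda(\omega_r,\dot\omega_r)\,dr\ :\ \omega\in{\cal C}^1([0,1],\R^d),\ \omega_0=z,\ \omega_1=y\Big\}.
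\]
Clearly $C^{-1}|y-z|^2\le\cE(z,y)\le C|y-z|^2$.

\begin{Lem}\label{lem:energy}
There is a constant $C$, depending only on $g$, with the following property. For all $z,y\in\R^d$ there are $p,q\in\R^d$ and an orthogonal matrix $O=O(z,y)$ such that
\begin{equation}\label{eq:O}
g(y)\,q=O\,g(z)\,p,\qquad\|O-I_d\|\le C|y-z|,
\end{equation}
and, whenever $|u|,|v|\le1$,
\begin{equation}\label{eq:semi}
\cE(z+u,y+v)\le\cE(z,y)-p\cdot u+q\cdot v+C\big(1+\cE(z,y)\big)\big(|u|^2+|v|^2\big).
\end{equation}
\end{Lem}

\noindent{\bf Proof.} The Riemannian metric $g^{-2}$ is complete. So the infimum $\cE=\cE(z,y)$ is attained at a geodesic $\omega$, and $\Lambda(\omega,\dot\omega)\equiv\cE$. The momentum $m=2g(\omega)^{-2}\dot\omega$ satisfies the Euler--Lagrange equation $\dot m=\nabla_y\Lambda(\omega,\dot\omega)$. Thus $|\dot m|\le C\cE$ and $|g(\omega)m|\equiv2\sqrt{\cE}$. Set $p=m_0$ and $q=m_1$.

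Let $w_r=(1-r)u+rv$. The derivative at $a=0$ of $a\mapsto\int_0^1\Lambda(\omega+aw,\dot\omega+a\dot w)\,dr$ is
\[
\int_0^1(\dot m\cdot w+m\cdot\dot w)\,dr=q\cdot v-p\cdot u.
\]
Its second derivative on $[0,1]$ is at most $C(1+\cE)(|u|^2+|v|^2)$, since $|\dot\omega|^2\le C\cE$ and $|\dot w|\le2$. This proves~\eqref{eq:semi}.

If $y=z$, take $O=I_d$. Otherwise $g(z)p$ and $g(y)q$ have the same length $2\sqrt\cE\ge|y-z|/C$, and they differ by at most $C|y-z|^2$. The corresponding unit vectors are thus within $C|y-z|$ of each other. Let $O$ be the rotation in their plane which takes the first to the second, or $O=\pm I_d$ if they are collinear. Then $\|O-I_d\|$ is the distance between these unit vectors, and~\eqref{eq:O} follows.$\cqfd$

\bigskip
\noindent{\bf Proof of Theorem~\ref{thm:short}.} {\sc Step~1} (A smooth metric in between). We may assume that $\theta\theta^*\ge\varepsilon I_d$. By uniform continuity, there are $T_1\in(0,T]$ and a mollification $\Gamma$ of $\theta\theta^*(0,\cdot)-\frac\varepsilon2I_d$ such that
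\[
\big\|\Gamma-\theta\theta^*(t,\cdot)+\tfrac\varepsilon2I_d\big\|\le\tfrac\varepsilon4,\qquad t\le T_1.
\]
Then $\sigma\sigma^*+\frac\varepsilon4I_d\le\Gamma\le\theta\theta^*$ on $[0,T_1]\times\R^d$. Hence $g=\Gamma^{1/2}$ is as in Lemma~\ref{lem:energy}, and on this set
\[
\sigma\sigma^*\le\rho^2g^2,\qquad g^2\le\theta\theta^*,\qquad\mbox{where}\quad\rho=\Big(1-\frac\varepsilon{4\sup\|\theta\theta^*\|}\Big)^{1/2}\in(0,1).
\]
All the constants below depend only on $\theta$ and $\varepsilon$.

\smallskip
\noindent{\sc Step~2} (Choice of $H_i$). We use Lemma~\ref{lem:coupling} on $[0,T_0]\subset[0,T_1]$, with $\nu=\delta_x$. Along with $H_i$ we construct a $\cG_i$-measurable auxiliary point $Z_i$, starting from $Z_0=x$. Suppose that $H_0,\ldots,H_{i-1}$ and $Z_i$ are defined. Set
\[
e_i=\E\big(\cE(Z_i,\bar Y_i)\,\big|\,\cG_i\big),\qquad O_i=O(Z_i,\bar Y_i),\qquad N_i=\E\big(g(\bar Y_i)\,O_i\,\big|\,\cG_i\big).
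\]
By Lemma~\ref{lem:coupling}$(a)$, $|\bar X_i-Z_i|\le\E(|\bar Y_i-Z_i|\,|\,\cG_i)\le C\sqrt{e_i}$. Together with~\eqref{eq:O} and the Lipschitz continuity of $g$, this gives a constant $C_1$ such that
\[
\|g(\bar X_i)^{-1}N_i-I_d\|\le C_1\sqrt{e_i}.
\]
Assume that
\begin{equation}\label{eq:small}
C_1\sqrt{e_i}\le1-\rho\quad\mbox{everywhere.}
\end{equation}
Then $N_i$ is invertible and $\|N_i^{-1}g(\bar X_i)\|\le1/\rho$. As $\|g^{-1}\sigma\|\le\rho$, the $\cG_i$-measurable matrix $V_i=N_i^{-1}\sigma(s_i,\bar X_i)$ satisfies $\|V_i\|\le1$. Define
\[
H_i=g(\bar Y_i)\,O_iV_i,\qquad Z_{i+1}=Z_i+\sqrt\Delta\;g(Z_i)\,V_i\,\xi_{i+1}.
\]
Then~\eqref{eq:H} holds, because $H_iH_i^*\le g^2(\bar Y_i)$ and $\E(H_i\,|\,\cG_i)=N_iV_i$.

\smallskip
\noindent{\sc Step~3} (Control of $e_i$). The increments $u=Z_{i+1}-Z_i$ and $v=\bar Y_{i+1}-\bar Y_i$ are bounded by $C\sqrt\Delta$. So, for $n$ large, \eqref{eq:semi} applies at $(Z_i,\bar Y_i)$. The terms in $\xi_{i+1}$ cancel in $q\cdot v-p\cdot u$, since by~\eqref{eq:O}
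\[
q\cdot H_i\xi_{i+1}=\big(O_i\,g(Z_i)\,p\big)\cdot\big(O_iV_i\,\xi_{i+1}\big)=p\cdot g(Z_i)V_i\,\xi_{i+1}.
\]
The term in $\eta_{i+1}$ has zero mean given $\cG_{i+1}$. Conditioning on $\cG_{i+1}$, we obtain the pathwise bound
\[
1+e_{i+1}\le(1+C_2\Delta)(1+e_i).
\]
Choose $T_0\in(0,T_1]$ such that $C_1^2\big(\exp(C_2T_0)-1\big)\le(1-\rho)^2$. Since $e_0=0$, an induction shows that $1+e_i\le\exp(C_2s_i)$ and that~\eqref{eq:small} holds at every step. Lemma~\ref{lem:coupling}$(b)$ completes the proof.$\cqfd$

\medskip
\noindent{\bf Remarks.} $\bullet$ The gap $\varepsilon$ cannot be removed. In Proposition~\ref{pro:sharp}$(b)$, take $T=1$, $k\equiv1$ and $h_t=1-t\sin^2(1/t)$. Then $0\le\sigma\le\theta$, but the criterion fails at all the times $\frac1{j\pi}$. So the order fails on every horizon.

\noindent$\bullet$ The restriction on the horizon cannot be removed either. Let $\theta=2+\sin$, $x=\frac\pi2$ and $t\in(0,T)$. Choose $a<1$ such that $\E\,\theta(Y_t)<3a$. Let $\sigma=h\,\theta$, where $h:[0,T]\to[0,a]$ is continuous, equal to $a$ at $t$, and supported near $t$. If this support is small enough, $h_t\,\E\,\theta(X_t)$ is close to $3a$ and~\eqref{eq:nec} fails.

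\subsection{Ordered initial laws}

When the initial laws are arbitrary, convexity comes back. What is needed is one scalar partitioning function for each matrix $M$.

\begin{Thm}\label{thm:iff}
The following are equivalent.

\smallskip
\noindent$(a)$ $X^{s,\mu}\fc Y^{s,\nu}$ on $[s,T]$, for every $s\in[0,T)$ and all laws $\mu$, $\nu$ with finite first moments such that $\mu$ is dominated by $\nu$ in the convex order.

\smallskip
\noindent$(b)$ For every $t\in[0,T]$ and every $M\in\R^{d\times d}$, there is a convex function $\kappa_{t,M}:\R^d\to\R_+$ such that
\[
\|M\sigma(t,\cdot)\|_\nuc\le\kappa_{t,M}\le\|M\theta(t,\cdot)\|_\nuc .
\]
\end{Thm}

\noindent{\bf Remarks.} $\bullet$ For $d=1$, $(b)$ is the partitioning assumption of~\cite{PAG} for $|\sigma|$ and $|\theta|$, and its necessity follows from the argument of~\cite{JP1}.

\noindent$\bullet$ For a given mixture, the representation~\eqref{eq:rep} below is a form of the sufficient Gaussian coupling condition of~\cite{JP2}. What the theorem adds is its dual form and its necessity on the path space, for any number of components. When $\sigma=\theta$, only two-component mixtures matter, and the theorem of~\cite{GUE} shows that matrices $M$ of rank one suffice.

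\medskip
\noindent{\bf Proof.} The convex envelope of a function $f$ at $x$ is the infimum of $\sum_jp_jf(y_j)$ over the finitely supported laws $\sum_jp_j\delta_{y_j}$ with mean $x$. So $(b)$ amounts to
\begin{equation}\label{eq:mix}
\|M\sigma(t,x)\|_\nuc\le\sum_jp_j\,\|M\theta(t,y_j)\|_\nuc
\end{equation}
for all $t$, $M$, $x$ and all such laws.

\smallskip
\noindent$(a)\Rightarrow(b)$. Let $t<T$ and $\nu=\sum_jp_j\delta_{y_j}$. For a path $\alpha$, let $D(\alpha)$ be the $d\times N$ matrix whose columns are its increments along the uniform subdivision of $[t,t+\varepsilon]$ into $N$ intervals. The functional
\[
F(\alpha)=\varepsilon^{-1/2}\|MD(\alpha)\|_\nuc={\rm Tr}\Big(\big(\varepsilon^{-1}MD(\alpha)D(\alpha)^*M^*\big)^{1/2}\Big)
\]
is a continuous seminorm, hence Lipschitz and convex. Let $Y=Y^{t,\nu}$. As $N\to\infty$, $D(Y)D(Y)^*$ converges in probability to $\int_t^{t+\varepsilon}\theta\theta^*(u,Y_u)\,du$. Moreover
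\[
\E\,F(Y)^2\le d\,\|M\|^2\,\varepsilon^{-1}\,\E\,|Y_{t+\varepsilon}-Y_t|^2\le C,
\]
uniformly in $N$ and $\varepsilon$. Letting $N\to\infty$ and then $\varepsilon\to0$, we see that $\E\,F(Y)$ tends to the right-hand side of~\eqref{eq:mix}. Likewise $\E\,F(X^{t,\delta_x})$ tends to the left-hand side. This proves~\eqref{eq:mix} for $t<T$, and for $t=T$ by continuity.

\smallskip
\noindent$(b)\Rightarrow(a)$. The set ${\cal S}=\{\sum_jp_j\theta(t,y_j)V_j:\|V_j\|\le1\}$ is convex and compact. By~\eqref{eq:mix}, for every $M$,
\[
\max_{K\in{\cal S}}{\rm Tr}(MK)=\sum_jp_j\|M\theta(t,y_j)\|_\nuc\ge{\rm Tr}\big(M\sigma(t,x)\big).
\]
By the separation theorem, $\sigma(t,x)\in{\cal S}$, that is,
\begin{equation}\label{eq:rep}
\sigma(t,x)=\sum_jp_j\,\theta(t,y_j)\,V_j\qquad\mbox{with }\|V_j\|\le1.
\end{equation}
We can now choose the $H_i$ of Lemma~\ref{lem:coupling} inductively. On each atom of $\cG_i$, the conditional law $\sum_jp_j\delta_{y_j}$ of $\bar Y_i$ has mean $\bar X_i$. Apply~\eqref{eq:rep} to it at time $s_i$, and set $H_i=\theta(s_i,y_j)V_j$ on the part of the atom where $\bar Y_i=y_j$. Then~\eqref{eq:H} holds. Hence $X^{s,\delta_x}\fc Y^{s,\nu}$ for every finitely supported $\nu$ with mean $x$.

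Finally, let $F$ be Lipschitz and convex, and set $u(x)=\E\,F(X^{s,\delta_x})$ and $v(y)=\E\,F(Y^{s,\delta_y})$. These functions have linear growth. By well-posedness they are Borel, and the laws of $X^{s,\mu}$ and $Y^{s,\nu}$ are obtained by mixing over the initial point (see~\cite{SV}). We have just shown that the convex envelope $\check v$ of $v$ satisfies $u\le\check v\le v$. For $\mu$ and $\nu$ as in $(a)$, it follows that
\[
\E\,F(X^{s,\mu})=\int u\,d\mu\le\int\check v\,d\mu\le\int\check v\,d\nu\le\int v\,d\nu=\E\,F(Y^{s,\nu}).\cqfd
\]

\small
\begin{thebibliography}{99}

\bibitem{BLU} {\sc J. Backhoff, A. Ley, C. Unterberger} (2026). On propagation of (strong-)convexity by real martingale diffusions. arXiv:2612.05905.

\bibitem{BL} {\sc D. Bakry, M. Ledoux} (1996). L\'evy--Gromov's isoperimetric inequality for an infinite dimensional diffusion generator. {\em Invent. Math.} {\bf 123}, 259--281.

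\bibitem{BR} {\sc J. Bergenthum, L. R\"uschendorf} (2007). Comparison of semimartingales and L\'evy processes. {\em Ann. Probab.} {\bf 35}, 228--254.

\bibitem{BOB} {\sc S.G. Bobkov} (1997). An isoperimetric inequality on the discrete cube, and an elementary proof of the isoperimetric inequality in Gauss space. {\em Ann. Probab.} {\bf 25}, 206--214.

\bibitem{CRA} {\sc M. Cranston} (1991). Gradient estimates on manifolds using coupling. {\em J. Funct. Anal.} {\bf 99}, 110--124.

\bibitem{EKJS} {\sc N. El Karoui, M. Jeanblanc-Picqu\'e, S.E. Shreve} (1998). Robustness of the Black and Scholes formula. {\em Math. Finance} {\bf 8}, 93--126.

\bibitem{GUE} {\sc O. Gu\'eant} (2026). Convex order beyond dimension one: projection tests, counterexamples and Gaussian mixtures. arXiv:2610.07404.

\bibitem{HAJ} {\sc B. Hajek} (1985). Mean stochastic comparison of diffusions. {\em Z. Wahrsch. Verw. Gebiete} {\bf 68}, 315--329.

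\bibitem{HOB} {\sc D.G. Hobson} (1998). Volatility misspecification, option pricing and superreplication via coupling. {\em Ann. Appl. Probab.} {\bf 8}, 193--205.

\bibitem{JP0} {\sc B. Jourdain, G. Pag\`es} (2019). Convex order, quantization and monotone approximations of ARCH models. arXiv:1910.00799.

\bibitem{JP1} {\sc B. Jourdain, G. Pag\`es} (2023). Convex ordering of solutions to one-dimensional SDEs. arXiv:2312.09779.

\bibitem{JP2} {\sc B. Jourdain, G. Pag\`es} (2024). Convex comparison of Gaussian mixtures. arXiv:2410.07958.

\bibitem{KS} {\sc I. Karatzas, S.E. Shreve} (1991). {\em Brownian Motion and Stochastic Calculus}, 2nd edition. Springer.

\bibitem{KEN} {\sc W.S. Kendall} (1986). Nonnegative Ricci curvature and the Brownian coupling property. {\em Stochastics} {\bf 19}, 111--129.

\bibitem{KRY} {\sc N.V. Krylov} (1980). {\em Controlled Diffusion Processes}. Springer.

\bibitem{LP} {\sc Y. Liu, G. Pag\`es} (2020). Functional convex order for the scaled McKean--Vlasov processes. arXiv:2005.03154.

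\bibitem{PAG} {\sc G. Pag\`es} (2014). Convex order for path-dependent derivatives: a dynamic programming approach. arXiv:1407.6348.

\bibitem{SS} {\sc A. Schied, M. Stadje} (2007). Robustness of delta hedging for path-dependent options in local volatility models. {\em J. Appl. Probab.} {\bf 44}, 865--879.

\bibitem{SV} {\sc D.W. Stroock, S.R.S. Varadhan} (1979). {\em Multidimensional Diffusion Processes}. Springer.

\end{thebibliography}

\appendix
\section{Appendix: Weak convergence of martingale schemes}

The scheme $\bar Y$ of Section~\ref{sec:multi} need not be a Markov chain. The classical argument (see~\cite{SV}, Chapter~11) only uses its conditional covariances, as we now recall.

\begin{Pro}\label{pro:app}
Let $\theta$, $\nu$, $\Delta$ and $s_i$ be as in Lemma~\ref{lem:coupling}. For each large $n$, let $(\bar Y_i)_{0\le i\le n}$ be an $(\cF_i)$-martingale with $\bar Y_0\sim\nu$. Assume that its increments $D_i=\bar Y_{i+1}-\bar Y_i$ satisfy
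\[
\E(D_iD_i^*\,|\,\cF_i)=\Delta\,\theta\theta^*(s_i,\bar Y_i),\qquad|D_i|\le C\sqrt\Delta\,(1+|\bar Y_i|),
\]
with $C$ independent of $n$. Then its piecewise affine interpolation $\widetilde Y^n$ satisfies $\E\,F(\widetilde Y^n)\to\E\,F(Y^{s,\nu})$ for every Lipschitz functional $F$ on ${\cal C}([s,s'],\R^d)$.
\end{Pro}

\noindent{\bf Proof.} Burkholder's inequality and the discrete Gronwall lemma give, uniformly in $n$,
\[
\E\max_i|\bar Y_i|^4\le C\qquad\mbox{and}\qquad\E\,|\bar Y_j-\bar Y_i|^4\le C(s_j-s_i)^2.
\]
By Kolmogorov's criterion, $(\widetilde Y^n)_n$ is tight. For $f\in{\cal C}_c^\infty(\R^d)$, Taylor's formula gives
\[
\Big|\E\big(f(\bar Y_{i+1})-f(\bar Y_i)\,\big|\,\cF_i\big)-\tfrac\Delta2\,{\rm Tr}\big(\theta\theta^*(s_i,\bar Y_i)\,D^2f(\bar Y_i)\big)\Big|\le C\Delta^{3/2}\big(1+|\bar Y_i|^3\big).
\]
The sum of these errors tends to $0$ in $L^1$. Since $\theta$ is continuous, every limit point of $(\widetilde Y^n)_n$ solves the martingale problem for $\frac12{\rm Tr}(\theta\theta^*D^2)$ with initial law $\nu$. By weak uniqueness, $\widetilde Y^n$ converges in law to $Y^{s,\nu}$. The fourth moment bound makes $\big(F(\widetilde Y^n)\big)_n$ uniformly integrable, which gives the claim.$\cqfd$

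\end{document}
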